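\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\bt}{{\bf t}}
\newcommand{\btt}{\tilde{\bf t}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\QED}{\hfill Q.E.D.\medskip}
\date{}

\begin{document}

\begin{center}
{\Large\bf Convolution symmetries of $\tau$-functions,\\[4pt] one variable at a time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{center}{\bf Abstract}\end{center}
\begin{small}
Harnad and Orlov showed that multiplying the Schur coefficients of a KP-Toda or 2KP-Toda $\tau$-function by content products gives another $\tau$-function, and that this operation is induced by a convolution on $L^2(S^1)$. We give a short proof directly from the Hirota relations. After a Miwa substitution and multiplication by the Vandermonde determinant, the convolution acts on each variable separately, while the Hirota residue moves a variable from one factor to the other. The two operations therefore commute. The proof uses the bialternant formula and one residue computation, and needs neither fermions nor Pl\"ucker relations. It applies to all formal solutions and all nonzero weights. The determinantal formulae for externally coupled matrix models follow from the same description.
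\end{small}

\section{Introduction: convolutions and bilinear relations}

Let $\{\rho_i\}_{i\in\Zb}$ be nonzero complex numbers, and put $r_i:=\rho_i/\rho_{i-1}$. For an integer $N$ and a partition $\lambda$, define
\begin{equation}\label{rdef}
r_\lambda(N):=c_r(N)\prod_{(i,j)\in\lambda}r_{N-i+j},
\qquad c_r(0):=1,\quad c_r(N+1):=\rho_N\,c_r(N).
\end{equation}
Let $C_N$ be the operator on formal power series in $\bt=(t_1,t_2,\dots)$ that acts on Schur functions by
\begin{equation}
C_N\,s_\lambda=r_\lambda(N)\,s_\lambda .
\end{equation}
A second sequence $\{\tilde\rho_i\}$ defines $\tilde r_\mu(N)$ and an operator $\tilde C_N$, which acts on a second set of times $\btt$. The {\it convolution symmetries} of \cite{HO} are the maps $\tau_N\mapsto C_N\tau_N$ and $\tau_N\mapsto C_N\tilde C_N\tau_N$, that is,
\begin{align}
\sum_\lambda\pi_N(\lambda)s_\lambda(\bt)&\ \longmapsto\ \sum_\lambda r_\lambda(N)\pi_N(\lambda)s_\lambda(\bt),\label{map1}\\
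\sum_{\lambda,\mu}B_N(\lambda,\mu)s_\lambda(\bt)s_\mu(\btt)&\ \longmapsto\ \sum_{\lambda,\mu}r_\lambda(N)B_N(\lambda,\mu)\tilde r_\mu(N)s_\lambda(\bt)s_\mu(\btt).\label{map2}
\end{align}
The main result of \cite{HO} is that these maps preserve the bilinear relations of the KP-Toda and 2KP-Toda hierarchies, and that they are induced by convolution on the Hilbert space Grassmannian. We prove the first assertion in {\bf Theorem \ref{main}} and the second in {\bf Proposition \ref{grass}}.

Two routes to the invariance are known. The one in \cite{HO} realizes $C_N$ as a group element acting on fermionic Fock space, as was done for hypergeometric $\tau$-functions in \cite{OS}. It relies on the boson--fermion correspondence \cite{JM} to turn vacuum expectation values into solutions of the Hirota equations. The other route converts the Hirota equations into Pl\"ucker relations \cite{SS}, and checks that all terms of a relation acquire the same factor. Wang \cite{W} makes this check for the external source model. The most elementary conversion known to us is that of Carrell and Goulden \cite{CG}, which uses Bernstein operators, the Pieri rules and a sign-reversing involution. Carrell \cite{Ca} extends it to the 2-Toda hierarchy. On both routes the last step is short, and the work lies in the preceding translation.

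The proof below does without this translation. We replace a function $f(\bt)$ by the alternating function $\Delta(X)f([X])$ of finitely many Miwa variables. Then $C_N$ becomes a single linear operator applied in every variable ({\bf Lemma \ref{onevar}}). The Hirota residue becomes a sum of products, in each of which every variable belongs to exactly one factor ({\bf Lemma \ref{exchange}}). These two facts give an intertwining identity for arbitrary pairs of series, which settles the KP, KP-Toda and 2KP-Toda cases together.

The ingredients are classical. Lemma \ref{exchange} is the residue computation behind the addition formulae of Sato and Sato \cite{SS}, written in Miwa's variables \cite{Mi}; see also \cite{KM} and \cite[\S5.1]{Ta}. Shigyo \cite{Sh} recovers the bilinear identity from addition formulae by a symmetric function argument. Operators acting on the individual Miwa variables of an alternant are used by Orlov \cite[\S6.7]{Or} to obtain determinantal formulae. Our contribution is to combine these ingredients into a direct proof of invariance.

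Section 2 fixes the definitions and Section 3 contains the proof. Section 4 recovers the applications to multiple integrals ({\bf Proposition \ref{multint}}) and to externally coupled matrix models ({\bf Proposition \ref{matrix}}).

\section{Schur functions and $\tau$-functions}

\subsection{Miwa variables}

Give $t_i$ weight $i$, and write
\begin{equation}
\xi(\bt,z):=\sum_{i\ge1}t_iz^i,\qquad [x]:=\Big(x,\frac{x^2}{2},\frac{x^3}{3},\dots\Big),
\qquad\text{so that}\quad e^{\xi([x],z)}=\frac1{1-xz}.
\end{equation}
For a list of variables $X=(x_1,\dots,x_n)$, put
\begin{equation}
[X]:=\sum_a[x_a],\qquad \Delta(X):=\prod_{a<b}(x_a-x_b),\qquad \VV f(X):=\Delta(X)f([X]).
\end{equation}
For a function of two sets of times, put $\VV h(X;Y):=\Delta(X)\Delta(Y)h([X],[Y])$.

The Schur functions $s_\lambda$ with $|\lambda|=d$ form a basis of the polynomials of weight $d$. They satisfy the bialternant formula \cite[I.3]{Mac}
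\begin{equation}\label{bialt}
\VV s_\lambda(X)=
\begin{cases}\det\big(x_a^{\lambda_j-j+n}\big)_{1\le a,j\le n}&\text{if }\ell(\lambda)\le n,\\
0&\text{otherwise.}\end{cases}
\end{equation}
Distinct partitions of length at most $n$ give determinants with no monomial in common. Hence a polynomial $h(\bt,\bt')$ of weight at most $d$ is determined by $\VV h(X;Y)$ as soon as $X$ and $Y$ each have at least $d$ entries.

\subsection{Hirota relations}

For $k\in\Zb$, define
\begin{equation}\label{Hdef}
H_k(f,g)(\bt,\bt'):=\text{coefficient of $z^{-1}$ in }\ z^k e^{\xi(\bt-\bt',z)}f(\bt-[z^{-1}])\,g(\bt'+[z^{-1}]).
\end{equation}
If $f$ and $g$ are homogeneous of weights $d$ and $d'$, this is a homogeneous polynomial of weight $d+d'-k-1$. So $H_k$ is defined on formal power series, and each homogeneous part of $H_k(f,g)$ involves only finitely many homogeneous parts of $f$ and $g$.

A {\it KP $\tau$-function} is a solution of $H_0(\tau,\tau)=0$. A {\it KP-Toda} (or modified KP) {\it $\tau$-function} is a sequence $\{\tau_N(\bt)\}_{N\in\Zb}$ satisfying \cite{JM}
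\begin{equation}\label{mKP}
H_{N-N'}(\tau_N,\tau_{N'})=0,\qquad N\ge N'.
\end{equation}
A {\it 2KP-Toda $\tau$-function} is a sequence $\{\tau_N(\bt,\btt)\}_{N\in\Zb}$ satisfying, for all $N$ and $N'$, the identity of Ueno and Takasaki \cite{UT}
\begin{equation}\label{toda}
H_{N-N'}\big(\tau_N(\cdot,\btt),\tau_{N'}(\cdot,\btt')\big)(\bt,\bt')
=H_{N'-N-2}\big(\tau_{N'-1}(\bt',\cdot),\tau_{N+1}(\bt,\cdot)\big)(\btt',\btt).
\end{equation}
As in \cite{HO}, the sign of $\btt$ is chosen so that $\tau_N=\exp\sum_i it_i\tilde t_i$ is a solution. All these are identities of formal series. An analytic $\tau$-function is represented by its Taylor series.

\section{Convolution symmetries}

\subsection{Two formulae in Miwa variables}

For $L\ge0$, put $R_L:=\rho_{-1}\rho_{-2}\cdots\rho_{-L}$, with $R_0=1$. The product in (\ref{rdef}) over the $i$th row of $\lambda$ telescopes to $\rho_{\lambda_i-i+N}/\rho_{N-i}$. Moreover $\rho_{-L}\cdots\rho_{N-1}=R_L\,c_r(N)$ when $N+L\ge0$. Therefore
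\begin{equation}\label{tele}
\prod_{i=1}^{N+L}\rho_{\lambda_i-i+N}=R_L\,r_\lambda(N)\qquad\text{if } N+L\ge\ell(\lambda).
\end{equation}
With $L$ fixed, let $D_x$ be the linear operator in one variable given by
\begin{equation}
D_x\,x^k:=\rho_{k-L}\,x^k,\qquad k\ge0,
\end{equation}
and let $D_X$ be the product of the $D_x$ over the variables in a list $X$.

\begin{lemma}\label{onevar}
If $X$ has $N+L$ entries, then $D_X\,\VV f(X)=R_L\,\VV(C_Nf)(X)$ for every series $f$.
\end{lemma}
\pf It suffices to take $f=s_\lambda$. Both sides vanish if $\ell(\lambda)>N+L$. Otherwise $D_X$ multiplies the $j$th column of the determinant (\ref{bialt}) by $\rho_{\lambda_j-j+N}$, and (\ref{tele}) applies. \QED

\begin{lemma}\label{exchange}
Let $X=(x_0,\dots,x_n)$ and $Y=(y_1,\dots,y_{m-1})$, where $n,m\ge1$. Write $X_k$ for $X$ with $x_k$ removed. For all polynomials $f$ and $g$,
\begin{equation}\label{exch}
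\VV H_{n-m}(f,g)(X;Y)=\sum_{k=0}^n(-1)^k\,\VV f(X_k)\,\VV g(x_k,Y).
\end{equation}
\end{lemma}
\pf Both sides are polynomials, so we may take the $x_a$ to be distinct numbers. With $u=1/z$,
\[
z^{n-m}e^{\xi([X]-[Y],z)}=z^{n-m}\frac{\prod_j(1-y_jz)}{\prod_a(1-x_az)}=u^2\,\frac{\prod_j(u-y_j)}{\prod_a(u-x_a)}.
\]
Thus $H_{n-m}(f,g)([X],[Y])$ is the coefficient of $u^{-1}$ in the expansion at $u=\infty$ of the rational function
\[
\frac{\prod_j(u-y_j)}{\prod_a(u-x_a)}\,f([X]-[u])\,g([Y]+[u]).
\]
This coefficient is the sum of the residues at the points $u=x_k$, namely
\[
\sum_{k=0}^n\frac{\prod_j(x_k-y_j)}{\prod_{a\ne k}(x_k-x_a)}\,f([X_k])\,g([x_k]+[Y]).
\]
Multiply by $\Delta(X)\Delta(Y)$, and use $\Delta(X)=(-1)^k\Delta(X_k)\prod_{a\ne k}(x_k-x_a)$ and $\Delta(x_k,Y)=\Delta(Y)\prod_j(x_k-y_j)$. \QED

\subsection{Invariance of the bilinear relations}

\begin{theorem}\label{main}
Let $\{\rho_i\}$ and $\{\tilde\rho_i\}$ be arbitrary sequences of nonzero numbers. For all $N,N'\in\Zb$ and all formal series $f,g$,
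\begin{equation}\label{inter}
H_{N-N'}(C_Nf,\,C_{N'}g)=(C_{N+1}\otimes C_{N'-1})\,H_{N-N'}(f,g),
\end{equation}
where the two factors on the right act on $\bt$ and $\bt'$, respectively. Consequently, (\ref{map1}) takes KP and KP-Toda $\tau$-functions to $\tau$-functions of the same type, and (\ref{map2}) does the same for 2KP-Toda $\tau$-functions.
\end{theorem}
\pf Since the operators $C_N$ preserve weight, we may assume in (\ref{inter}) that $f$ and $g$ are polynomials. Take $L$ large, put $n=N+L$ and $m=N'+L$, and let $X,Y$ be as in Lemma \ref{exchange}.

Apply $D_XD_Y$ to (\ref{exch}). In each term on the right, every variable belongs to exactly one of the lists $X_k$ and $(x_k,Y)$. So $D_XD_Y$ acts as $D_{X_k}$ on the first factor and as $D_{(x_k,Y)}$ on the second. These lists have $N+L$ and $N'+L$ entries. By Lemma \ref{onevar}, and then Lemma \ref{exchange} again, the right side becomes
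\[
R_L^2\sum_{k=0}^n(-1)^k\,\VV(C_Nf)(X_k)\,\VV(C_{N'}g)(x_k,Y)
=R_L^2\;\VV H_{N-N'}(C_Nf,C_{N'}g)(X;Y).
\]
The lists $X$ and $Y$ have $N+1+L$ and $N'-1+L$ entries. By Lemma \ref{onevar}, the left side becomes
\[
R_L^2\;\VV\big((C_{N+1}\otimes C_{N'-1})H_{N-N'}(f,g)\big)(X;Y).
\]
As $R_L\neq0$ and $L$ is arbitrarily large, (\ref{inter}) follows.

By (\ref{inter}), each of the equations (\ref{mKP}) is preserved, including the KP equation $N=N'$. Finally, replace every $\tau_N$ in (\ref{toda}) by $C_N\tilde C_N\tau_N$. On the left, use (\ref{inter}) in $(\bt,\bt')$ and linearity in the other times. On the right, use (\ref{inter}) in $(\btt',\btt)$, for the sequence $\tilde\rho$ and the pair of indices $(N'-1,N+1)$, and linearity in $(\bt,\bt')$. Both sides are then acted on by the same operator
\[
C_{N+1}\otimes C_{N'-1}\otimes\tilde C_N\otimes\tilde C_{N'}
\qquad\text{in the variables }(\bt,\bt',\btt,\btt'),
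\]
so they remain equal. \QED

\begin{remark}\rm\small
The theorem concerns the hierarchies (\ref{mKP}) and (\ref{toda}), not their reductions. For instance, $\tau_0=1$, $\tau_1=e^{\xi(\bt,1)}$, with all other $\tau_N=0$, also solves the Toda chain $\tau_N\partial_1^2\tau_N-(\partial_1\tau_N)^2=\tau_{N+1}\tau_{N-1}$. Its image can do so only if $\rho_0\rho_2=\rho_1^2$, as one sees at $N=1$, $\bt=0$.
\end{remark}

\subsection{The action on the Grassmannian and on Fock space}

It remains to identify (\ref{map1}) and (\ref{map2}) with the operations used in \cite{HO}. This needs only (\ref{tele}). Let $\HH=L^2(S^1)$, with basis $e_i=z^{-i-1}$. Convolution on the circle with $\sum_i\rho_iz^{-i-1}$ is the diagonal map $C_\rho:e_i\mapsto\rho_ie_i$. In this subsection we assume, as in \cite{HO}, that $R_\rho:=\lim_{L\to\infty}R_L$ exists and is nonzero, and likewise for $\tilde\rho$. Write
\[
l_i:=\lambda_i-i+N,\qquad m_j:=\mu_j-j+N .
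\]

A point $W$ of the Grassmannian of virtual dimension $N$ is described by an admissible frame \cite{SW}. This is a matrix $w=(w_{ij})_{i\in\Zb,\,j\ge1}$ whose columns form a basis of $W$, and whose block $(w_{N-i,j})_{i,j\ge1}$ differs from the identity by a trace class operator. The Schur coefficients of the $\tau$-function of $W$ are its Pl\"ucker coordinates. Those of the 2KP-Toda $\tau$-function of an operator $g$ with well defined determinants are its semi-infinite minors. Explicitly,
\begin{equation}\label{minors}
\pi_w(\lambda)=\lim_{n\to\infty}\det(w_{l_i,j})_{1\le i,j\le n},\qquad
B_{N,g}(\lambda,\mu)=\lim_{n\to\infty}\det(g_{l_i,m_j})_{1\le i,j\le n}.
\end{equation}

In Fock space, convolution is represented in \cite{HO} by $\hat C_\rho=\exp\sum_iT_iK_i$, where $\rho_i=e^{T_i}$ and $K_i={:}\psi_i\psi_i^\dagger{:}$. The basis vector $|\lambda,N\rangle=e_{l_1}\wedge e_{l_2}\wedge\cdots$ is an eigenvector of $K_i$. The eigenvalue is $1$ if $i\ge0$ occurs among the $l_j$, is $-1$ if $i<0$ does not occur, and is $0$ otherwise.

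\begin{proposition}\label{grass}
The minors (\ref{minors}) transform according to
\begin{equation}\label{mintr}
\pi_{C_\rho w}(\lambda)=R_\rho\,r_\lambda(N)\pi_w(\lambda),\qquad
B_{N,C_\rho gC_{\tilde\rho}}(\lambda,\mu)=R_\rho R_{\tilde\rho}\,r_\lambda(N)B_{N,g}(\lambda,\mu)\tilde r_\mu(N).
\end{equation}
For every operator $\hat g$ on Fock space,
\begin{equation}\label{focktr}
\langle\lambda,N|\hat C_\rho\,\hat g\,\hat C_{\tilde\rho}|\mu,N\rangle
=r_\lambda(N)\,\langle\lambda,N|\hat g|\mu,N\rangle\,\tilde r_\mu(N).
\end{equation}
Thus convolution induces (\ref{map1}) and (\ref{map2}). This holds exactly in the Fock space normalization, and up to the constants $R_\rho$, $R_{\tilde\rho}$ in the normalization (\ref{minors}).
\end{proposition}
\pf In the determinants (\ref{minors}) of size $n=N+L$, the map $C_\rho$ multiplies row $i$ by $\rho_{l_i}$, and $C_{\tilde\rho}$ multiplies column $j$ by $\tilde\rho_{m_j}$. Apply (\ref{tele}) and let $L\to\infty$ to get (\ref{mintr}).

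For large $L$, all integers below $-L$ occur among the $l_j$, and the remaining $l_j$ are $l_1,\dots,l_{N+L}$. So the eigenvalue of $\hat C_\rho$ on $|\lambda,N\rangle$ is $R_L^{-1}\prod_{j\le N+L}\rho_{l_j}$. By (\ref{tele}) this equals $r_\lambda(N)$, which gives (\ref{focktr}). \QED

\begin{remark}\rm\small
When $C_\rho$ is bounded, an admissible frame of $C_\rho W$ is obtained by dividing column $j$ of $C_\rho w$ by $\rho_{N-j}$. Indeed, since $\rho_{-i}\to1$, the block $(w_{N-i,j})$ is then just conjugated by a bounded invertible diagonal operator. This change of frame divides all the Pl\"ucker coordinates by the same number $R_\rho c_r(N)$.
\end{remark}

\section{Applications to matrix models}

We now take $N\ge1$ and $L=0$, and put $\rho_+(z):=\sum_{k\ge0}\rho_kz^k$. The lists $A,B,X,Y$ have $N$ entries, and a matrix is identified with its list of eigenvalues. The identities are between formal series in $\bt,\btt$, or in the $a_i$ and $b_i$. They hold for the corresponding functions wherever the series may be integrated term by term.

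\subsection{Multiple integrals and finite determinants}

By the Cauchy--Littlewood identity $\exp\sum_i it_i\tilde t_i=\sum_\lambda s_\lambda(\bt)s_\lambda(\btt)$ \cite[I.4]{Mac}, the image of the exponential solution under $C_N$ is the hypergeometric $\tau$-function
\begin{equation}
\tau_r(N,\bt,\btt):=\sum_\lambda r_\lambda(N)s_\lambda(\bt)s_\lambda(\btt).
\end{equation}

\begin{lemma}\label{cauchy}
$\Delta(A)\Delta(X)\,\tau_r(N,[A],[X])=\det\big(\rho_+(a_ix_j)\big)_{1\le i,j\le N}$.
\end{lemma}
\pf Cauchy's determinant formula states that
\[
\Delta(A)\Delta(X)\prod_{i,j}(1-a_ix_j)^{-1}=\det\big((1-a_ix_j)^{-1}\big).
\]
The product is $\exp\sum_i it_i\tilde t_i$ at $\bt=[A]$, $\btt=[X]$. Apply $D_A$. On the left use Lemma \ref{onevar}. On the right, $a_i$ occurs only in row $i$, and $D_a(1-ax)^{-1}=\rho_+(ax)$. \QED

Let $d\mu(x,y)$ be a measure on a product of two curves, with absolutely convergent moments, and define
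\begin{equation}
\tau_{d\mu}(N,\bt,\btt):=\int\Delta(X)\Delta(Y)\prod_{a=1}^Ne^{\xi(\bt,x_a)+\xi(\btt,y_a)}\,d\mu(x_a,y_a).
\end{equation}
The sequence $\tau_{d\mu}(N)/N!$, extended by $1$ at $N=0$ and by $0$ for $N<0$, is a 2KP-Toda $\tau$-function \cite{AvM,HO2}. By Theorem \ref{main}, so is its image under (\ref{map2}).

\begin{proposition}\label{multint}
This image is given by
\begin{align}
(C_N\tilde C_N\tau_{d\mu})(N,\bt,\btt)&=\int\Delta(X)\Delta(Y)\,\tau_r(N,\bt,[X])\,\tau_{\tilde r}(N,\btt,[Y])\prod_{a=1}^Nd\mu(x_a,y_a),\label{mi1}\\
(C_N\tilde C_N\tau_{d\mu})(N,[A],[B])&=\frac{N!}{\Delta(A)\Delta(B)}\det\Big(\int\rho_+(a_ix)\tilde\rho_+(b_jy)\,d\mu(x,y)\Big)_{1\le i,j\le N}.\label{mi2}
\end{align}
\end{proposition}
\pf The operators act on finite-dimensional homogeneous components, so they commute with integration. Since $\prod_ae^{\xi(\bt,x_a)}=\sum_\lambda s_\lambda(\bt)s_\lambda([X])$, this gives (\ref{mi1}). For (\ref{mi2}), apply Lemma \ref{cauchy} twice, and then Andr\'eief's identity \cite{An}
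\begin{equation}\label{andr}
\int\det\big(\phi_i(p_a)\big)\det\big(\chi_j(p_a)\big)\prod_{a=1}^Nd\mu(p_a)=N!\,\det\Big(\int\phi_i\chi_j\,d\mu\Big),
\end{equation}
with $p_a=(x_a,y_a)$. \QED

\subsection{Externally coupled one- and two-matrix models}

Let $d\nu(M)$ be a conjugation invariant measure on $N\times N$ Hermitian matrices whose eigenvalue distribution is $\Delta(X)^2\prod_ad\mu_0(x_a)$. Let $d\tilde\nu$ be associated in the same way with $d\tilde\mu_0$. We assume that $d\mu_0$ and $d\mu(x,y):=e^{xy}d\mu_0(x)d\tilde\mu_0(y)$ have absolutely convergent moments, and set
\begin{align}
Z_N(\bt)&:=\int e^{\tr\xi(\bt,M)}\,d\nu(M),\\
Z^{(2)}_N(\bt,\btt)&:=\iint e^{\tr(\xi(\bt,M_1)+\xi(\btt,M_2)+M_1M_2)}\,d\nu(M_1)\,d\tilde\nu(M_2).
\end{align}
Up to constants depending on $N$, these are KP-Toda and 2KP-Toda $\tau$-functions \cite{KMMOZ,AvM}, and hence so are their images. We use the character integral \cite{Mac} and the Harish-Chandra--Itzykson--Zuber integral \cite{IZ}. For normalized Haar measure on $U(N)$, they read
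\begin{align}
s_\lambda([{\bf I}_N])\int s_\lambda([AUXU^\dagger])\,dU&=s_\lambda([A])s_\lambda([X]),\label{char}\\
\int e^{\tr AUXU^\dagger}\,dU&=\Big(\prod_{k=1}^{N-1}k!\Big)\frac{\det(e^{a_ix_j})}{\Delta(A)\Delta(X)}.\label{hciz}
\end{align}

\begin{proposition}\label{matrix}
In the one-matrix case,
\begin{equation}\label{onemat}
\begin{split}
(C_NZ_N)([A])&=\int\tau_r(N,[{\bf I}_N],[AM])\,d\nu(M)\\
&=\frac{N!}{\Delta(A)}\det\Big(\int x^{N-i}\rho_+(a_jx)\,d\mu_0(x)\Big)_{1\le i,j\le N}.
\end{split}
\end{equation}
In the two-matrix case,
\begin{equation}\label{twomat}
(C_N\tilde C_NZ_N^{(2)})([A],[B])=\iint\tau_r(N,[A],[M_1])\,\tau_{\tilde r}(N,[B],[M_2])\,e^{\tr M_1M_2}\,d\nu(M_1)\,d\tilde\nu(M_2),
\end{equation}
and this equals $\prod_{k=1}^Nk!$ times the right side of (\ref{mi2}).
\end{proposition}
\pf Applying the operators under the integral sign gives (\ref{twomat}), and also
\begin{equation}\label{under}
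(C_NZ_N)([A])=\int\tau_r(N,[A],[M])\,d\nu(M).
\end{equation}
The first equality in (\ref{onemat}) follows from (\ref{under}) and (\ref{char}). The second follows from (\ref{under}), Lemma \ref{cauchy} and (\ref{andr}), since $\Delta(X)=\det(x_a^{N-i})$.

In $Z_N^{(2)}$, carry out the unitary integration by (\ref{hciz}). By antisymmetry, the $N!$ terms of $\det(e^{x_iy_j})$ contribute equally. Hence $Z^{(2)}_N=(\prod_{k=1}^Nk!)\,\tau_{d\mu}$, and Proposition \ref{multint} applies. \QED

\begin{example}\rm\small
Take $\rho_k=1/k!$ for $k\ge0$ and $\rho_k=1$ for $k<0$, so that $\rho_+(z)=e^z$. By Lemma \ref{cauchy}, the right side of (\ref{hciz}) is $(\prod_{k=1}^{N-1}k!)\,\tau_r(N,[A],[X])$. Then (\ref{under}) gives
\begin{equation}
\int e^{\tr AM}\,d\nu(M)=\Big(\prod_{k=1}^{N-1}k!\Big)(C_NZ_N)([A]).
\end{equation}
The partition function with external source is therefore a KP $\tau$-function evaluated at $\bt=[A]$, as found in \cite{W,HO}.
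\end{example}

\begin{thebibliography}{99}
\small

\bibitem{AvM} M.~Adler and P.~van Moerbeke, ``The spectrum of coupled random matrices'', {\it Ann. Math.} {\bf 149} (1999), 921--976.

\bibitem{An} C.~Andr\'eief, ``Note sur une relation entre les int\'egrales d\'efinies des produits des fonctions'', {\it M\'em. Soc. Sci. Phys. Nat. Bordeaux} (3) {\bf 2} (1886), 1--14.

\bibitem{Ca} S.~R.~Carrell, ``Diagonal solutions to the 2-Toda hierarchy'', arXiv:1109.1451.

\bibitem{CG} S.~R.~Carrell and I.~P.~Goulden, ``Symmetric functions, codes of partitions and the KP hierarchy'', {\it J. Algebraic Combin.} {\bf 32} (2010), 211--226.

\bibitem{HO} J.~Harnad and A.~Yu.~Orlov, ``Convolution symmetries of integrable hierarchies, matrix models and $\tau$-functions'', arXiv:0901.0323.

\bibitem{HO2} J.~Harnad and A.~Yu.~Orlov, ``Fermionic construction of partition functions for two-matrix models and perturbative Schur function expansions'', {\it J. Phys. A} {\bf 39} (2006), 8783--8809.

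\bibitem{IZ} C.~Itzykson and J.-B.~Zuber, ``The planar approximation. II'', {\it J. Math. Phys.} {\bf 21} (1980), 411--421.

\bibitem{JM} M.~Jimbo and T.~Miwa, ``Solitons and infinite dimensional Lie algebras'', {\it Publ. RIMS} {\bf 19} (1983), 943--1001.

\bibitem{KMMOZ} S.~Kharchev, A.~Marshakov, A.~Mironov, A.~Orlov and A.~Zabrodin, ``Matrix models among integrable theories: forced hierarchies and operator formalism'', {\it Nucl. Phys. B} {\bf 366} (1991), 569--601.

\bibitem{KM} B.~Konopelchenko and L.~Mart\'{\i}nez Alonso, ``The KP hierarchy in Miwa coordinates'', arXiv:solv-int/9905005.

\bibitem{Mac} I.~G.~Macdonald, {\it Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Mi} T.~Miwa, ``On Hirota's difference equations'', {\it Proc. Japan Acad. Ser. A} {\bf 58} (1982), 9--12.

\bibitem{Or} A.~Yu.~Orlov, ``Tau functions and matrix integrals'', arXiv:math-ph/0210012.

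\bibitem{OS} A.~Yu.~Orlov and D.~M.~Scherbin, ``Fermionic representation for basic hypergeometric functions related to Schur polynomials'', arXiv:nlin/0001001.

\bibitem{SS} M.~Sato and Y.~Sato, ``Soliton equations as dynamical systems on infinite dimensional Grassmann manifold'', in {\it Nonlinear Partial Differential Equations in Applied Science}, North-Holland, 1983, 259--271.

\bibitem{SW} G.~Segal and G.~Wilson, ``Loop groups and equations of KdV type'', {\it Publ. Math. IH\'ES} {\bf 61} (1985), 5--65.

\bibitem{Sh} Y.~Shigyo, ``On addition formulae of KP, mKP and BKP hierarchies'', {\it SIGMA} {\bf 9} (2013), 035.

\bibitem{Ta} K.~Takasaki, ``4D limit of melting crystal model and its integrable structure'', arXiv:1704.02750.

\bibitem{UT} K.~Ueno and K.~Takasaki, ``Toda lattice hierarchy'', {\it Adv. Stud. Pure Math.} {\bf 4} (1984), 1--95.

\bibitem{W} D.~Wang, ``Random matrices with external source and KP $\tau$ functions'', arXiv:0810.0280.

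\end{thebibliography}
\end{document}
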